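# Canonical BF Theory and the Classification of Particle-String Holonomies on Closed Three-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite-dimensional unitary holonomies of particles and strings that can be created, annihilated and reconnected on a closed oriented 3-manifold $M$. No restriction is placed on the homology of $M$, the total charge or the flux. The irreducible representations are labelled by Aharonov-Bohm phases, three-loop phases, fermion signs, vacuum angles and flat connections obeying a Gauss law, and we compute their dimensions. When the flux is null-homologous, we show that every one of them is carried by the wavefunctions of a canonical BF-type theory. The degeneracy is then at least $|G|^{b_1(M)}$, where $G$ is the group of braiding phases. It can be larger by a factor that depends on the cup product and on torsion in homology. We also show that the least number of reconnections needed to sweep a 2-cycle is its Thurston norm. On hyperbolic manifolds the motion group therefore acts by commuting operators in all of these representations.

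## 1. Introduction

Anyons on a closed surface of positive genus have degenerate states, because transports around the handles fail to commute [1]. In (3 + 1) dimensions the Aharonov-Bohm phase belongs to a particle and a string, and the corresponding topological field theory is BF theory. Bergeron, Semenoff and Szabo [2] quantized it canonically on a closed 3-manifold $M$, assuming zero total charge and flux and discarding torsion. They found a finite-dimensional Hilbert space which carries the linking phases, a clock algebra of large gauge transformations, and a dual algebra of windings around the cycles of $M$. This is one family of holonomies, and it leaves open which others can occur.

Many more have since been constructed. Szabo [3] treated non-trivial bundles, higher dimensions and extrinsic geometry, and Baez, Wise and Crans [4] treated non-abelian gauge groups. Three-loop braiding [5] is described by adding terms $A\wedge A\wedge dA$ to the action [6]. There is also a cohomological theory of the local statistics of lattice excitations with finite fusion groups [7].

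On the mathematical side, Sanderson classified linked surfaces in $\mathbb R^4$ up to bordism, in terms of homotopy groups of wedges of spheres [8]. Auckly and Speight [9] found the graded pieces of the fundamental group of ${\rm Map}(M,S^2)$, which describes one species of framed string. For maps from a surface to $S^2$ the fundamental group is a Heisenberg group, which Kallel, Sati and Schreiber derive from Samelson products and relate to anyons [10]. We use all of these ideas. To our knowledge, the holonomy representations of particles and strings on a general 3-manifold have not been classified.

In this paper we classify them, for any numbers of species and in every sector of charge and flux. We assume only that adiabatic transport is unitary, is unchanged by deformations, and is undone by retracing a process. We state these assumptions and define the BF action in Section 2. In Section 3 we recover the local statistics in Euclidean space.

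In Section 4 we turn to a closed manifold. We solve the BF theory in the vacuum sector and then find all irreducible representations in every sector, with their dimensions (4.14). For null-homologous flux they are exactly those of the BF theory. The representation of [2] is the simplest case. Others are non-abelian although all local statistics are trivial, and some of these exist only because of torsion. Finally we determine which windings can be performed without reconnection. Two geometric arguments are given in the Appendix.

## 2. Histories and the Canonical BF Action

Let $M$ be a closed, connected, oriented 3-manifold with a fixed spin structure and first Betti number $p$. We write $H^1=H^1(M;\mathbb Z)$ and identify $H^2(M;\mathbb Z)$ with $H_1(M;\mathbb Z)$, torsion included. Cup products are written by juxtaposition, and $u\cdot y$ is the pairing of $H^1$ with $H_1$.

There are $m$ species of string, labelled $a,b,c$, and $n$ species of particle, labelled $\alpha$. A *configuration* $\mathcal C$ consists of disjoint framed links $L_a$ and framed points. The handedness of a frame distinguishes a particle from its antiparticle. We put $L=\bigcup_aL_a$ and denote the fluxes by $\phi_a=[L_a]\in H_1(M)$ and the total charges by $Q_\alpha$.

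A *history* consists of disjoint, normally framed surfaces $\Sigma_a$ and curves $\gamma_\alpha$ in $M\times[0,1]$, static near the two ends. Critical points of time describe creation, annihilation and, at a saddle, reconnection.

A *holonomy representation* assigns a finite-dimensional Hilbert space to each configuration and a unitary operator $U(H)$ to each history, with three properties:

1. $U(H'H)=U(H')U(H)$, where $H$ is performed first.
2. $U(H)$ is unchanged by framed isotopies of $H$ that fix its ends.
3. The time reverse $\bar H$ satisfies $U(\bar H)=U(H)^{-1}$.

Theories that do not depend on framings are included as special cases.

In the Appendix we show that these properties make $U(H)$ invariant under framed bordism of histories. By the Pontryagin-Thom construction, configurations are maps $M\to X$, where $X$ is the wedge of spheres below, and bordism classes of histories are homotopy classes of paths of such maps. The holonomy representations of the sector containing $\mathcal C$ are therefore the unitary representations of the group

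$$\Gamma_{\mathcal C}=\pi_1\big({\rm Map}(M,X),\mathcal C\big),\qquad X=\bigvee_aS^2_a\vee\bigvee_\alpha S^3_\alpha . \tag{2.1}$$

We write $x_a$ for the basis of $\pi_2X=\mathbb Z^m$, and $\Lambda=\mathbb Z^m\otimes H^1$.

The field theory that we shall compare with (2.1) has the action

$$\sum_a\int B_a\wedge(dA_a-\delta_{\Sigma_a})+\sum_{a,\alpha}\theta_{a\alpha}\int_{\gamma_\alpha}A_a+\sum_{a\le b,\ c>a}\theta_{c,ab}\int A_c\wedge A_a\wedge dA_b , \tag{2.2}$$

together with flat backgrounds and spin factors. For $m=n=1$, (2.2) is the action of [2], rescaled so that a string carries unit flux. We now give the theory a precise meaning for histories that begin and end in the vacuum.

The field $B_a$ imposes the constraint $dA_a=\delta_{\Sigma_a}$. We take $A_a$ to have integer periods. Modulo local gauge transformations it is then a class in $H^1(M\times[0,1]\setminus\Sigma_a;\mathbb Z)$ which equals 1 on meridians. Since $H^*(M\times[0,1],M\times0)=0$, there is exactly one such class with a given initial value $F_a\in H^1$. Its final value is $F_a+u_a$, where $u=u(H)\in\Lambda$ records the 2-cycles swept out by the strings.

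We orient strings so that $A_a$ measures linking number, and we orient $\Sigma_a$ so that its image in $H_2(M)$ is dual to $u_a$. Framed curves $\gamma$ are oriented so that a string $L$ carried along $\gamma$ sweeps out $\gamma\times L$ with the product orientation.

Pushing $\Sigma_b$ along its first framing vector lets every $A_a$ be restricted to it. For $a\le b$ let $J_{ab}\subset\Sigma_b$ be a curve dual to $A_a$, so that

$$\xi(J_{ab})=\int_{\Sigma_b}\xi\wedge A_a\qquad\text{for }\xi\in H^1(\Sigma_b). \tag{2.3}$$

It is framed by its normal in $\Sigma_b$ and the framing of $\Sigma_b$. Put $J_\alpha=\gamma_\alpha$, and let $\mu$ run over the labels $\alpha$ and $ab$ with $a\le b$. Call a pair $(c,\mu)$ *basic* if $\mu=\alpha$, or if $\mu=ab$ and $c>a$.

A closed framed curve $J$ has a spin bordism class $\eta(J)\in\mathbb Z_2$, which vanishes when $J$ bounds a framed disc. For curves dual to classes $\xi$ on a framed surface it obeys $\eta(\xi+\xi')=\eta(\xi)+\eta(\xi')+\int\xi\wedge\xi'$ modulo 2 [11].

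The full action is defined to be

$$S(H,F)=\sum_\mu\big[\psi_\mu(J_\mu)+\pi f_\mu\,\eta(J_\mu)\big]+\sum_{(c,\mu)\ \rm basic}\theta_{c\mu}\,A_c(J_\mu)\pmod{2\pi}. \tag{2.4}$$

Here $\psi_\mu:H_1(M)\to\mathbb R/2\pi\mathbb Z$ is a flat connection and $f_\mu\in\mathbb Z_2$. The last sum is (2.2) evaluated on the constraint. A bordism of histories carries classes $A_a$ and bordisms of the $J_\mu$, so each term is a bordism invariant. By construction,

$$S(H'H,F)=S(H,F)+S(H',F+u(H)). \tag{2.5}$$

## 3. Particle-String Holonomy in Euclidean Space

We begin with processes confined to a ball. Configurations up to bordism form the group $\Pi=\pi_3X$, and cyclic histories form the group $Z=\pi_4X$. Hilton's theorem [12] expresses these as sums of homotopy groups of spheres, one for each basic Whitehead product.

The group $\Pi$ is free on elements $w_\mu$. Here $w_\alpha$ is a particle, $w_{ab}=w_{ba}$ for $a\ne b$ is a positive Hopf link with zero framings, and $w_{aa}$ is an unknot with framing 1. Up to an overall sign, the Whitehead product of $\kappa,\kappa'\in\mathbb Z^m$ is

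$$[\kappa,\kappa']=\sum_{a\le b}(\kappa_a\kappa'_b+\kappa_b\kappa'_a)\,w_{ab}. \tag{3.1}$$

The group $Z$ is a sum of one $\mathbb Z_2$ for each $\mu$ and $mn+(m^3-m)/3$ copies of $\mathbb Z$. The latter number is also the number of basic pairs.

Let $W_w(\gamma)$ be the history in which a small copy of $w\in\Pi$ is carried along a closed framed curve $\gamma$ in spacetime. It is additive in $w$ and in $\gamma$. Two cases give elements of $Z$:

- $\epsilon(w)$, where $\gamma$ is a small circle with $\eta=1$.
- $z(x_a,w)$, where $\gamma$ has $\eta=0$ and links a small spherical worldsheet of species $a$ once. The sphere is part of this history.

Extended linearly in its first argument, $z(\kappa,w)$ is the Whitehead product of $\kappa$ and $w$, up to an overall sign.

We now evaluate the terms of (2.4) on $W_w(\gamma)$ in the presence of ambient fields with $A_c(\gamma)=j_c$. For $w=w_\alpha$ we have $J_\alpha=\gamma$. Otherwise let $w$ be one of the links $w_{a'b'}$, with linking matrix $\ell$. Each non-empty worldsheet is a torus $\gamma\times L_b$. On it $A_c=j_cs+\ell_{cb}t$, where $s$ and $t$ are the unit classes along $\gamma$ and $L_b$. The curve dual to $s$ is $L_b$, with $\eta=\ell_{bb}$, and the curve dual to $t$ is $\gamma$. Hence

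$$\begin{aligned}[J_{ab}]&=\ell_{ab}[\gamma],\\ A_c(J_{ab})&=j_c\ell_{ab}-j_a\ell_{cb},\\ \eta(J_{ab})&=\ell_{ab}\,\eta(\gamma)+j_a(\ell_{ab}+\ell_{bb}).\end{aligned} \tag{3.2}$$

A spherical worldsheet contributes nothing, since $H^1(S^2)=0$.

Consider the invariants $\eta(J_\mu)$ and the basic $A_c(J_\mu)$. On $\epsilon(w_\mu)$ the only non-zero one is $\eta(J_\mu)=1$. On $z(x_c,w_\mu)$ with $(c,\mu)$ basic, the only non-zero one is $A_c(J_\mu)=1$. Indeed, the remaining terms in (3.2) would need an entry of $\ell$ with both indices at least $c$.

These invariants therefore map $Z$ onto a finitely generated abelian group isomorphic to itself, so they determine an element of $Z$ completely. Evaluating them on the non-basic pairs gives, for distinct $a,b,c$,

$$\begin{gathered}z(x_a,w_{bc})+z(x_b,w_{ca})+z(x_c,w_{ab})=0,\\ z(x_a,w_{ab})+z(x_b,w_{aa})=\epsilon(w_{ab}),\qquad z(x_a,w_{aa})=0.\end{gathered} \tag{3.3}$$

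With $h(\kappa)=\sum_{a\le b}\kappa_a\kappa_bw_{ab}$, these imply

$$z(\kappa,[\kappa',\kappa''])+\text{cyclic}=0, \tag{3.4}$$

$$z(\kappa,[\kappa,\kappa'])+z(\kappa',h(\kappa))=\epsilon([\kappa,\kappa']). \tag{3.5}$$

The first identity is trilinear, so it reduces to (3.3) and $2\epsilon=0$. The second is linear in $\kappa'$, and its left side is additive in $\kappa$ by (3.4), so it also reduces to basis vectors. They are cases of the Jacobi identity and the Barcus-Barratt formula [13].

A character of $Z$ has the form

$$z(\kappa,w)\mapsto e^{i\theta(\kappa,w)},\qquad \epsilon(w)\mapsto(-1)^{f(w)} .$$

We call $(\theta,f)$ the *local statistics*. The $f_\mu=f(w_\mu)$ and the basic $\theta_{c\mu}=\theta(x_c,w_\mu)$ are arbitrary, and (3.3) fixes the rest. This character is exactly $e^{iS}$. Thus in Euclidean space every irreducible holonomy is one-dimensional and is given by (2.4). For strings this is the framed form of Sanderson's classification [8]. The three-loop phases appear here as Aharonov-Bohm phases of Hopf links, which behave as extra species of particle.

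## 4. Particle-String Holonomy in Curved Spaces

Now let $\mathcal C$ be any configuration in $M$. A cyclic history closes up in $M\times S^1$, where $\Sigma_a$ has the class $\phi_a+u_a\,dt$. The worldsheets are disjoint and framed, so all their intersection numbers vanish. Hence $u$ lies in

$$\Lambda_{\mathcal C}=\{u\in\Lambda:\ u_a\cdot\phi_b+u_b\cdot\phi_a=0\ \text{ for all }a,b\}. \tag{4.1}$$

In the Appendix we construct a history for every such $u$. This gives an exact sequence $1\to N\to\Gamma_{\mathcal C}\to\Lambda_{\mathcal C}\to1$, and our first task is to find $N$.

Choose a point $x_0$ off $\mathcal C$. Let $\Gamma^*$ be the group (2.1) formed with based maps, that is, with histories and bordisms that avoid $x_0$. Let $N^*$ be the kernel of $u$ on $\Gamma^*$. Obstruction theory over the skeleta of $M$ [14] gives the exact sequence

$$H^1\otimes\Pi\xrightarrow{\ \partial\ }Z\to N^*\to H_1(M)\otimes\Pi\to0 . \tag{4.2}$$

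The last map sends $W_w(\gamma)$ to $[\gamma]\otimes w$. So $N^*$ is generated by $Z$ and the $W_w(\gamma)$, with $\gamma$ in the complement of $\mathcal C$. These generators commute, because curves in four dimensions can be moved past each other in time. We write $N^*$ additively.

The element $W_w(\gamma)$ depends only on the framed bordism class of $\gamma$, which is given by $[\gamma]\in H_1(M\setminus L)$ and $\eta(\gamma)$ [15]. If $\gamma$ is a meridian ${\sf m}_a$ of $L_a$ with $\eta=0$, then pinching a sphere off the worldsheet shows that $W_w(\gamma)=z(x_a,w)$. There are no other relations:

$$N^*=\big(Z\oplus(H_1(M\setminus L)\otimes\Pi)\big)\big/\big\langle{\sf m}_a\otimes w-z(x_a,w)\big\rangle . \tag{4.3}$$

To see this, compute $\partial(v\otimes w)$ by spreading $w$ over a surface dual to $v$. The only obstructions are at the points where $L$ punctures the surface, and each contributes a meridian. Thus $\partial(v\otimes w)=\pm\sum_a(v\cdot\phi_a)z(x_a,w)$. By the homology sequence of the pair $(M,M\setminus L)$, the right side of (4.3) fits into (4.2) with the same $\partial$. The five lemma then gives (4.3).

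The fibration given by evaluation at $x_0$ shows that $\Gamma_{\mathcal C}$ is the quotient of $\Gamma^*$ by $m$ central elements $\nu_a$. Here $\nu_a$ is a small sphere of species $a$ which surrounds $x_0$ at one instant. We expand this sphere through $M$ until it becomes the boundary of a neighbourhood of $\mathcal C$.

A sphere around a particle contributes $\pm z(x_a,w_\alpha)$. A torus around a component of $L_b$ is the Whitehead product $[x_a,x_b]$ in each normal slice, carried once along that component. Hence, up to an overall sign,

$$\nu_a=\sum_\alpha Q_\alpha\,z(x_a,w_\alpha)-\sum_bW_{[x_a,x_b]}(L_b^+), \tag{4.4}$$

where $L_b^+$ is the push-off of $L_b$, framed by the ribbon and the time direction. The relative sign is universal, and one example fixes it. For $\mathcal C=w_{bc}$ in a ball, the sphere around the ball gives $z(x_a,w_{bc})$, as it would for a particle. By (3.3) this is minus the sum of the two torus terms. We have now found $N=N^*/\langle\nu_a\rangle$.

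By (4.3) and (4.4), a character $\chi$ of $N$ consists of local statistics $(\theta,f)$ and flat connections $\psi_w$ on $M\setminus L$, additive in $w$. They satisfy, modulo $2\pi$,

$$\psi_w({\sf m}_a)=\theta(x_a,w), \tag{4.5}$$

$$\sum_\alpha Q_\alpha\theta_{a\alpha}=\sum_b\Big[\psi_{[x_a,x_b]}(L_b^+)+\pi f([x_a,x_b])\,\eta(L_b^+)\Big]. \tag{4.6}$$

Equation (4.5) is the Gauss law of BF theory, which attaches flux to the strings. Equation (4.6) replaces the condition of vanishing total charge.

The subgroup $Z$ is central, since any history can be made to avoid a small ball. If a curve $\gamma$ is moved in time through a history $g$, it crosses $\Sigma_a$ a net $u_a\cdot\gamma$ times, and each crossing leaves a meridian. Therefore

$$g^{-1}W_w(\gamma)\,g=W_w(\gamma)+\sum_a(u_a\cdot\gamma)\,z(x_a,w). \tag{4.7}$$

So $g$ acts on characters by $\psi_w\mapsto\psi_w+\sum_a\theta(x_a,w)u_a$. Define

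$$K_0=\{\kappa\in\mathbb Z^m:\theta(\kappa,w)=0\text{ for all }w\},\qquad G=\mathbb Z^m/K_0 .$$

The group $G$ consists of the fluxes that braiding can distinguish. The stabilizer of $\chi$ in $\Lambda_{\mathcal C}$ is

$$K=\Lambda_{\mathcal C}\cap(K_0\otimes H^1). \tag{4.8}$$

Let $g,g'$ be histories with classes $k,k'\in K$. On states where $N$ acts by $\chi$, they obey $U(g')U(g)=e^{i\omega(k,k')}U(g)U(g')$ for an alternating bilinear form $\omega$. Write $k=\sum_i\kappa_i\otimes u_i$ and $k'=\sum_j\kappa'_j\otimes v_j$ with $\kappa_i,\kappa'_j\in K_0$. The calculation in the Appendix gives

$$\omega(k,k')=\sum_{i,j}\psi_{[\kappa_i,\kappa'_j]}(u_iv_j). \tag{4.9}$$

This expression makes sense because, by (3.4) and (4.5), $\psi_{[\kappa,\kappa']}$ vanishes on meridians when $\kappa,\kappa'\in K_0$. It is thus a flat connection on all of $M$.

Let $R\subset K$ be the radical of $\omega$, and let $\Gamma_R\subset\Gamma_K$ be the preimages of $R$ and $K$ in $\Gamma_{\mathcal C}$. The group $\Gamma_R/\ker\chi$ is abelian, so $\chi$ extends to a character $\lambda$ of $\Gamma_R$. Two extensions differ by an element of ${\rm Hom}(R,U(1))$, and we call the choice of $\lambda$ the *vacuum angles*.

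### 4.1. Vacuum Sector: Wavefunctions and Large Gauge Transformations

For $\mathcal C=\emptyset$ we have $\Lambda_{\mathcal C}=\Lambda$, and (4.5) and (4.6) are empty. The characters $\chi$ are then precisely the sets of couplings in (2.4). The solutions of the constraint label states $|F\rangle$ with $F\in\Lambda$, which evolve by

$$U(H)|F\rangle=e^{iS(H,F)}|F+u(H)\rangle . \tag{4.10}$$

By (2.5) this is a representation of $\Gamma_\emptyset$. From (3.2) we find

$$U(W_{w_\mu}(\gamma))|F\rangle=\exp i\Big[\psi_\mu(\gamma)+\pi f_\mu\eta(\gamma)+\sum_a\theta_{a\mu}F_a\cdot\gamma\Big]|F\rangle . \tag{4.11}$$

Let $g_b(v)$ be the history whose worldsheet is a surface of species $b$ dual to $v$, lying in one time slice and pushed off towards the past. On it $A_c=F_c$, so

$$U(g_b(v))|F\rangle=\exp i\sum_{a\le b}\Big[\psi_{ab}(F_av)+\pi f_{ab}\,\eta(F_a,v)+\sum_{c>a}\theta_{c,ab}\int_MF_cF_av\Big]\,|F+x_b\otimes v\rangle . \tag{4.12}$$

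Here $\eta(u,v)$ is the spin class of the framed curve in which surfaces dual to $u$ and $v$ intersect.

The group $N$ acts on $|0\rangle$ by $\chi$. The histories $g_F=g_1(F_1)\cdots g_m(F_m)$ satisfy $U(g_F)|0\rangle=|F\rangle$. Hence (4.10) is the representation induced from $\chi$.

For $k\in K$, the state $|k\rangle$ also has the character $\chi$. The operator defined by $\mathcal L_k|F\rangle=U(g_F)|k\rangle$ therefore commutes with every history. It shifts $F$ by $k$ up to a phase, and is a large gauge transformation. Since $\mathcal L_k\mathcal L_{k'}|0\rangle=U(g_{k'})U(g_k)|0\rangle$, these operators obey the clock algebra

$$\mathcal L_k\mathcal L_{k'}=e^{i\omega(k,k')}\mathcal L_{k'}\mathcal L_k . \tag{4.13}$$

As in [2], we fix the values of the central elements. Physical states are formal sums $\Psi=\sum_F\Psi(F)|F\rangle$ with $\mathcal L_r\Psi=\lambda(g_r)\Psi$ for all $r\in R$. When $R$ has finite index they form a Hilbert space of dimension $[\Lambda:R]$, with the inner product summed over $\Lambda/R$.

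By (4.11), this space splits into $[\Lambda:K]$ distinct eigenspaces of $N$, which the histories permute transitively. The eigenspace of $\chi$ consists of the states supported on $K$. On it, $U(g_k)$ and $\mathcal L_k$ are the left and right regular representations of a twisted group algebra of $K/R$.

The form $\omega$ is non-degenerate on $K/R$, so this algebra is a full matrix algebra. Let $E$ be its irreducible module, which has dimension $[K:R]^{1/2}$. The physical Hilbert space is then

$$V\otimes E^*,\qquad V={\rm Ind}_{\Gamma_K}^{\Gamma_\emptyset}E .$$

The histories act irreducibly on $V$, and the large gauge transformations act irreducibly on $E^*$. The two algebras are thus each other's commutants.

### 4.2. Inclusion of Sources: Completeness and Degeneracy

Now let $V$ be any irreducible finite-dimensional unitary representation of $\Gamma_{\mathcal C}$. We apply Clifford's argument. Since $N$ is abelian and normal, $V$ is a sum of eigenspaces of $N$ which are permuted transitively. Choose one of them, $E$, with character $\chi$. Then $K$ has finite index, $E$ is irreducible under $\Gamma_K$, and $V$ is induced from $E$.

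Taking determinants of the commutation relation on $E$ gives $(\dim E)\,\omega=0$, so $R$ also has finite index. By Schur's lemma, $\Gamma_R$ acts on $E$ by a character $\lambda$ extending $\chi$. Hence $E$ is the unique irreducible module of the twisted group algebra of $K/R$ determined by $\lambda$.

Conversely, any pair $(\chi,\lambda)$ for which $R$ has finite index defines such a module $E$. The induced representation is irreducible, because its eigenspaces have distinct characters. Choosing another eigenspace replaces $(\chi,\lambda)$ by a conjugate pair.

Suppose finally that all $\phi_a=0$. Then $\mathcal C$ is bordant to some $w\in\Pi$ in a small ball, which we place next to $x_0$. By (4.1) and (4.3), inserting $w$ identifies $\Gamma_\emptyset$ with $\Gamma^*$, and $\nu_a=\pm z(x_a,w)$. The representations of this sector are therefore those of the vacuum sector that satisfy $\theta(x_a,w)=0$ for all $a$. We have proved our main result.

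> *For every closed, connected, oriented $M$ and every configuration $\mathcal C$, the irreducible holonomy representations of the sector of $\mathcal C$ correspond bijectively to the conjugacy classes of pairs $(\chi,\lambda)$ such that $\chi=(\theta,f,\psi)$ satisfies (4.5) and (4.6), and $R$ has finite index in $\Lambda_{\mathcal C}$. Their dimensions are*
> $$d=[\Lambda_{\mathcal C}:K]\;[K:R]^{1/2}, \tag{4.14}$$
> *with $\Lambda_{\mathcal C}$, $K$ and $\omega$ given by (4.1), (4.8) and (4.9). If all $\phi_a=0$, each of them is the factor $V$ in the physical Hilbert space of the BF theory (2.4).*

If the fluxes are zero or torsion, then $\Lambda_{\mathcal C}=\Lambda$ and

$$d=|G|^p\,[K:R]^{1/2}\ \ge\ |G|^p . \tag{4.15}$$

When $p>0$, all Aharonov-Bohm and three-loop phases must then be roots of unity. Conversely, any local statistics with this property occurs in the vacuum sector of every $M$. It attains the bound (4.15) when $\psi=0$, since $\omega$ then vanishes. When $p=0$, every irreducible representation is one-dimensional.

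For $m=n=1$, $f=\psi=0$ and $\theta=-2\pi k_2/k_1$ in lowest terms, we obtain $d=k_1^p$. This is the winding algebra of [2]. The determinant of the intersection matrix which appears there is $\pm1$, by Poincaré duality.

The second factor in (4.15) has a different origin. When two strings sweep intersecting surfaces, exchanging the order of the sweeps carries a Hopf link around the curve of intersection. This Hopf link can couple to a flat connection.

For an example, let $M$ be the circle bundle over the torus with Euler number $e\ge2$, so that $H_1=\mathbb Z^2\oplus\mathbb Z_e$. The cup product of the two generators of $H^1$ is the class of the fibre, which generates $\mathbb Z_e$. Take two string species and $\theta=f=0$. Let $\psi_{12}$ have holonomy $2\pi/e$ on the fibre, and let the other connections vanish. Then $K=\Lambda=\mathbb Z^4$ and $R=e\Lambda$, so

$$d=e^2 .$$

The holonomy is non-abelian although every local phase is trivial. The connected sum of the lens space $L(e,1)$ with two copies of $S^1\times S^2$ has the same homology groups. Its cup product on $H^1$ vanishes, however, so there $\theta=0$ forces $d=1$.

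### 4.3. Motions and Reconnections

The motion group of $\mathcal C$ consists of the cyclic histories with no critical points of time, taken up to isotopy through such histories. It maps to $\Gamma_{\mathcal C}$, so each of our representations restricts to it. We now determine which windings it can contain.

For a closed oriented surface, let $\chi_-$ be the sum of the absolute Euler characteristics of its non-spherical components. The Thurston norm $\|u\|$ of $u\in H^1$ is the least $\chi_-$ of an embedded surface dual to $u$ [16]. Gabai proved that the minimum is unchanged if arbitrary maps of closed oriented surfaces into $M$ are allowed [17].

Close up a generic cyclic history in $M\times S^1$. On each component of $\Sigma_a$, the Euler characteristic is the number of extrema of time minus the number of saddles. The projection of $\Sigma_a$ to $M$ represents $u_a$. Gabai's theorem therefore gives

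$$\#\{\text{reconnections of species }a\}\ \ge\ \|u_a\| . \tag{4.16}$$

For a single species this bound is attained by a suitable initial link. Take a norm-minimizing surface dual to $u$, and add a small handle to each spherical component. A component of genus $g>1$ is a double cover of the torus branched at $2g-2$ points. Every component thus has a map to $S^1$ with $2g-2$ saddles and no extrema.

The graph of this map in $M\times S^1$ is a framed cyclic history which sweeps $u$ with exactly $\|u\|$ reconnections. Adding a static reversed copy of the initial link, pushed off the surface, makes the flux vanish.

In particular, $u$ is swept by a motion of some link if and only if $\|u\|=0$. The windings around arbitrary 2-cycles considered in [2] therefore require reconnection in general. On a closed hyperbolic manifold $\|u\|>0$ for all $u\ne0$ [16], so the motion group maps into the abelian group $N$. It then acts by commuting operators in every holonomy representation, however large the degeneracy (4.14) may be.

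### 4.4. Discussion and Conclusions

We have found all finite-dimensional holonomies of particles and strings for which creation and reconnection are unitary. In the setting of null-homologous flux, BF theory supplies all of them once cubic terms, spin factors and flat connections for Hopf links are included. The duality of [2] between windings and large gauge transformations persists, in the form of two mutually commuting algebras that are each other's commutants.

For one string species and no particles, the pieces $Z$, $H_1(M)$ and $\Lambda_{\mathcal C}$ agree with those found in [9]. The group is written there as their direct sum, but (4.9) shows that it is non-abelian whenever $2uv\ne0$ for some $u,v\in H^1$ in the vacuum sector. On $T^3$ this can also be seen from the Heisenberg group of ${\rm Map}(T^2,S^2)$ [10], which is a retract of it.

Our results have two limits. For homologically non-trivial flux the representations are classified and constructed by induction, but we have not found a closed formula like (2.4) for their action. Also, the hypotheses exclude strings whose reconnection is not invertible, such as non-abelian flux tubes [4], and they do not address processes with junctions of strings that have finite fusion rules [7].

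## Appendix: Bordism Invariance and the Commutator of Sweeps

**Bordism invariance.** Consider a framed bordism between two histories, and make its parameter $s$ a Morse function with distinct critical values. Between critical values the history changes by an isotopy.

Near a critical point there are spacetime coordinates $y_1,\dots,y_4$ in which a worldsheet is $\{P(y_1,y_2,y_3)=s,\ y_4=0\}$, with $P$ a non-degenerate diagonal quadratic form. A worldline is likewise $\{P(y_1,y_2)=s,\ y_3=y_4=0\}$. The neighbourhood is contractible, so the framing can be deformed to consist of $\nabla P$ and the remaining coordinate directions, up to signs. These models are symmetric under $y_1\to-y_1$.

Any two orientation-preserving embeddings of a ball in the interior of spacetime are ambient isotopic. We may therefore arrange that $y_1=t-t_0$, that the other coordinates are spatial, and that the rest of the history is transverse to the slice $t=t_0$. After a further small isotopy, the whole history is symmetric about $t_0$ in a thin time slab, and passing the critical value changes it only inside that slab.

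Both before and after the critical value, the part inside the slab has the form $\bar HH$, which acts as the identity. So $U$ is a bordism invariant. Conversely, a representation of the fundamental groupoid of ${\rm Map}(M,X)$ has all three properties of Section 2.

**Construction of sweeps.** Regard $\mathcal C$ as a map $M\to X$ which equals the base point away from the sources. A cyclic history assigns to each $x\in M$ a loop at $\mathcal C(x)$, and histories are multiplied pointwise. As usual we treat loop spaces as topological groups. The Samelson product, which is the pointwise commutator, agrees with the Whitehead product up to sign [18].

Let $k=\sum_i\kappa_i\otimes u_i$, and choose surfaces $Y_i$ dual to $u_i$ in general position with respect to each other and to $\mathcal C$. Let $g_i$ be trivial outside a collar of $Y_i$, and let it run through $\kappa_i\in\pi_1\Omega X$ along each fibre of the collar. This defines $g_i$ except in small balls around the points of $Y_i\cap L$.

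At a point of $Y_i\cap L_a$, the obstruction to extending $g_i$ is $\pm[\kappa_i,x_a]$, by the definition of the Whitehead product. Its sign follows the sign of the intersection. The total obstruction for $\prod_ig_i$ is therefore

$$\pm\sum_{a\le b}(k_a\cdot\phi_b+k_b\cdot\phi_a)\,w_{ab}, \tag{A.1}$$

which vanishes for $k\in\Lambda_{\mathcal C}$. Join the small balls by thin tubes that avoid $\mathcal C$, so as to form a single ball $D$. Then $\prod_ig_i$ extends from the complement of $D$ to a history $g$ with $u(g)=k$.

**The commutator.** Now let $k,k'\in K$, with all $\kappa_i,\kappa'_j\in K_0$. Construct $g$ from $Y_i$ and $D$, and $g'$ from $Y'_j$ and $D'$, in general position. The commutator is supported where the two supports overlap. This overlap avoids $\mathcal C$, and $D\cap D'$ is empty. There are two kinds of contribution.

The first comes from a point where a tube of $D$ crosses some $Y'_j$. There $g$ defines an element $w\in\pi_2\Omega X=\Pi$ on the cross-section of the tube, while $g'$ runs through $\kappa'_j$ along the tube. The commutator is the Samelson product $\pm z(\kappa'_j,w)$. The character $\chi$ is trivial on it, because $\kappa'_j\in K_0$. The same holds where $D'$ crosses $Y_i$.

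The second comes from a neighbourhood of the curves $Y_i\cap Y'_j$, where $g=\prod_ig_i$ and $g'=\prod_jg'_j$. Expanding the commutator gives a product of conjugates of the commutators of $g_i$ with $g'_j$. Each of the latter is the Samelson product of $\kappa_i$ and $\kappa'_j$ on every normal square to $Y_i\cap Y'_j$. It therefore equals

$$\pm W_{[\kappa_i,\kappa'_j]}(Y_i\cap Y'_j). \tag{A.2}$$

By the argument for (4.7), the conjugations change (A.2) only by terms $z(\kappa_l,\cdot)$ and $z(\kappa'_l,\cdot)$, on which $\chi$ is again trivial. Hence

$$\omega(k,k')=\pm\sum_{i,j}\Big[\psi_{[\kappa_i,\kappa'_j]}(Y_i\cap Y'_j)+\pi f([\kappa_i,\kappa'_j])\,\eta(Y_i\cap Y'_j)\Big]. \tag{A.3}$$

Applying $\chi$ to (3.5) shows that $f([\kappa,\kappa'])=0$ for $\kappa,\kappa'\in K_0$, so the spin term drops out. The curve $Y_i\cap Y'_j$ is dual to $u_iv_j$. The overall sign is universal, and it is read off from (4.12) with $\theta=f=0$. This proves (4.9).
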